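# A short proof of homogenization for nonlocal problems with three kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capanna, Nakasato, Pereira and Rossi proved a homogenization theorem for nonlocal equations in which three kernels act on an oscillating partition. We give a short, self-contained proof for Neumann and Dirichlet conditions at once. The limit system is solved by posing the original problem in one more dimension. We then substitute the corrector into the equation and apply dominated convergence. This one computation gives the corrector theorem, the weak limits, and uniqueness for the limit system. It needs neither continuity of the kernels nor any nondegeneracy of the limit density.

## 1. The theorem

Let $\Omega\subset\mathbb R^N$ be a bounded domain, that is, a nonempty bounded connected open set. We treat two cases together.

- **Neumann:** $D=U=\Omega$ and $H=\{u\in L^2(\Omega):\int_\Omega u=0\}$.
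- **Dirichlet:** $D=\mathbb R^N$, $U$ is an open ball containing $\overline\Omega$, and $H=L^2(\Omega)$. Here $\Omega$ need not be connected.

Functions in $L^2(\Omega)$ are extended by zero to $D$, and $\|\cdot\|$ is the $L^2(\Omega)$ norm.

The kernels $V=J,R,G$ are measurable, nonnegative and symmetric on $D\times D$. We assume that, for some $\kappa,\delta>0$,

$$
\int_D V(x,y)\,dy\le 1\quad(x\in D),\qquad V(x,y)\ge\kappa\quad(x,y\in U,\ |x-y|<\delta). \tag{K}
$$

In [1] the kernels are continuous on $\mathbb R^N\times\mathbb R^N$, positive on the diagonal, and satisfy $\int_{\mathbb R^N}V(x,y)\,dy=1$. This implies (K), because $\overline U$ is compact.

Let $D=A_n\cup B_n$ be measurable partitions. The indices $i,j$ range over the two labels $A,B$. Put

$$
\chi_A^n=\chi_{A_n},\quad \chi_B^n=\chi_{B_n},\qquad V_{AA}=J,\quad V_{AB}=V_{BA}=R,\quad V_{BB}=G.
$$

The operator of [1] is

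$$
L_nu(x)=\int_D k_n(x,y)\,(u(y)-u(x))\,dy\quad(x\in\Omega),\qquad
k_n(x,y)=\sum_{i,j}\chi_i^n(x)\chi_j^n(y)V_{ij}(x,y).
$$

Given a measurable $X:D\to[0,1]$, put $X_A=X$ and $X_B=1-X$. The limit system of [1] is

$$
X_i(x)f(x)=\sum_j\int_D V_{ij}(x,y)\big[X_i(x)u_j(y)-X_j(y)u_i(x)\big]\,dy,
\qquad x\in\Omega,\ i=A,B. \tag{S}
$$

A *solution* of (S) is a pair $(u_A,u_B)\in L^2(\Omega)^2$ that satisfies (S) almost everywhere and has $u_A+u_B\in H$.

**Theorem.** *Assume (K) and let $f\in H$.*

**(a)** *For every partition there is a unique $u^n\in H$ with $L_nu^n=f$. It is the unique minimizer on $H$ of*
$$
\frac14\iint_{D\times D}k_n(x,y)\,(u(y)-u(x))^2\,dy\,dx+\int_\Omega fu .
$$

*Suppose now that $\chi_{A_n}\to X$ weakly-∗ in $L^\infty(D)$.*

**(b)** *The system (S) has exactly one solution $(u_A,u_B)$. Weakly in $L^2(\Omega)$,*
$$
\chi_{A_n}u^n\rightharpoonup u_A,\qquad \chi_{B_n}u^n\rightharpoonup u_B,\qquad u^n\rightharpoonup u_A+u_B .
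$$

**(c)** *There are $v_A,v_B\in L^2(\Omega)$ with $u_A=Xv_A$ and $u_B=(1-X)v_B$. For any such pair, the corrector $\omega^n=\chi_{A_n}v_A+\chi_{B_n}v_B$ satisfies $\|u^n-\omega^n\|\to0$.*

This contains the Main Theorem of [1] in its precise form, namely Theorems 2.1–2.4, 4.1 and 5.1 of the arXiv version. Indeed, if $0<X<1$, then
$$
\omega^n=\frac{\chi_{A_n}u_A}{X}+\frac{\chi_{B_n}u_B}{1-X}
$$
is the corrector used there. The Neumann statement in [1] subtracts the constant $\int_\Omega\omega^n$. This makes no difference, since that constant tends to $\int_\Omega(u_A+u_B)=0$. The energy is printed in [1] with $-\int fu$, but the plus sign is the one that matches $L_nu=f$.

## 2. Previous work and what is new

The only earlier proof that I know of is the one in [1]. It obtains (a) from the Lax–Milgram theorem and the nonlocal Poincaré inequalities of [4, Propositions 2.3 and 3.4]. It then uses three separate arguments.

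1. It extracts weakly convergent subsequences and passes to the limit in the weak formulation, using oscillating test functions.
2. It proves uniqueness for (S) by an energy identity with the weights $1/X$ and $1/(1-X)$.
3. It proves the corrector theorem, assuming $0<c_0\le X\le 1-c_1<1$, by expanding the energy of $u^n-\omega^n$ into six terms and finding the limit of each.

A further energy argument treats $X\equiv0$ and $X\equiv1$.

The sequel [2] on the evolution problem also starts from weak subsequential limits. It proves a corrector result for $0<X<1$ by expanding $\|u^n-\omega^n\|^2$. Related earlier work on perforated domains is in [3].

**The simplification.** We reverse the order of the argument. The lemma that proves (a), applied in $\Omega\times(0,1)$, also produces a solution of (S). We then prove strong convergence directly for the corrector built from *any* solution of (S). Weak convergence and uniqueness follow immediately.

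Thus arguments 1–3 are replaced by an integration in the extra variable and one identity, (6) below. There are no subsequences, no products of weakly convergent sequences, and no limits of energies. We also prove the Poincaré inequality that we need, so the only outside tools are the Lax–Milgram theorem and basic integration theory.

**The stronger statement.** Compared with [1], part (c) holds for every $X$, and the kernels may be discontinuous or unbounded. The proof also gives a criterion for strong convergence and an error estimate (Section 5).

**Borrowed ideas.** The lemma in Section 3 and its chaining proof are standard; compare [4]. Estimating the residual of an ansatz is a classical method in homogenization [5], used for nonlocal operators in [6]. Formula (4) is an analogue of Nyström interpolation for integral equations [7]. Representing a mixture by an extra variable in $(0,1)$ is a familiar device from probability and Young measures. The contribution here is to combine these into a direct proof.

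## 3. Solvability for one kernel

Suppose $k\ge0$ is symmetric and $\int_D k(x,y)\,dy\le\Lambda$ for all $x$. Cauchy–Schwarz gives $(\int k(x,y)|u(y)|\,dy)^2\le\Lambda\int k(x,y)u(y)^2\,dy$. Integrating in $x$ gives Schur's bound

$$
\Big\|\int_D k(\cdot,y)\,|u(y)|\,dy\Big\|\le\Lambda\|u\|. \tag{1}
$$

**Lemma.** *Let $\Omega\subset U\subset D$ be nonempty open sets in any $\mathbb R^d$, with $U$ bounded and connected. Assume one of the following:*

- *$D=\Omega$ and $H=\{u\in L^2(\Omega):\int_\Omega u=0\}$;*
- *$|U\setminus\Omega|>0$ and $H=L^2(\Omega)$.*

*Let $k\ge0$ be measurable and symmetric on $D\times D$, with $\int_Dk(x,y)\,dy\le2$ for all $x$, and with $k(x,y)\ge\kappa$ for $x,y\in U$, $|x-y|<\delta$. Then*
$$
Lu(x)=\int_Dk(x,y)\,(u(y)-u(x))\,dy\qquad(x\in\Omega)
$$
*defines a bijection of $H$, and $\|u\|\le C\|Lu\|$ for $u\in H$, with $C=C(\Omega,U,\kappa,\delta)$. Moreover, $L^{-1}f$ is the unique minimizer on $H$ of $\frac14\iint k\,(u(y)-u(x))^2+\int fu$.*

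*Proof.* By (1), $L$ is bounded on $L^2(\Omega)$. By symmetry,
$$
a(u,\varphi):=-\int_\Omega\varphi\,Lu=\frac12\iint_{D\times D}k(x,y)\,(u(y)-u(x))(\varphi(y)-\varphi(x))\,dy\,dx .
$$
When $D=\Omega$, taking $\varphi=1$ shows that $\int_\Omega Lu=0$. So $L$ maps $H$ into $H$ in both cases. By the Lax–Milgram theorem for symmetric forms, it suffices to prove $\|u\|^2\le C\,a(u,u)$ on $H$.

Cover $U$ by finitely many nonempty open subsets of $U$ of diameter less than $\delta/2$, called cells. Let $M$ be their number and $q>0$ their least measure. For cells $P,Q$ put
$$
\rho(P,Q)=\Big(\frac1{|P||Q|}\int_P\int_Q(u(y)-u(x))^2\,dy\,dx\Big)^{1/2}.
$$
Minkowski's inequality on $P\times Q\times Q'$, with normalized measure, gives $\rho(P,Q')\le\rho(P,Q)+\rho(Q,Q')$.

If $P$ meets $Q$, then $k\ge\kappa$ on $P\times Q$, so $\rho(P,Q)^2\le2a(u,u)/(\kappa q^2)$. Since $U$ is connected, any two cells are joined by a chain of at most $M$ such links. Hence $\rho(P,Q)^2\le 2M^2a(u,u)/(\kappa q^2)$ for all $P,Q$. Multiplying by $|P||Q|$ and summing gives
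$$
\iint_{U\times U}(u(y)-u(x))^2\,dy\,dx\le C'\,a(u,u).
$$
In the first case the left side equals $2|\Omega|\,\|u\|^2$, because $\int_\Omega u=0$. In the second it is at least $2|U\setminus\Omega|\,\|u\|^2$, because $u=0$ outside $\Omega$. ∎

## 4. Proof of the theorem

By (K), the Lemma applies to $k_n$. This proves (a), and gives a constant $C$ independent of $n$ such that

$$
\|u\|\le C\|L_nu\|\qquad(u\in H). \tag{2}
$$

Now assume $\chi_{A_n}\to X$ weakly-∗. We may take $0\le X\le1$ everywhere. For a pair $(u_A,u_B)\in L^2(\Omega)^2$ put
$$
g_i(x)=\sum_j\int_DV_{ij}(x,y)\,u_j(y)\,dy,\qquad m_i(x)=\sum_j\int_DV_{ij}(x,y)\,X_j(y)\,dy .
$$
Then (S) reads

$$
X_if=X_ig_i-m_iu_i\qquad\text{in }\Omega. \tag{3}
$$

By (1), $g_i\in L^2(\Omega)$. Since $X_A+X_B=1$, condition (K) gives
$$
m_i(x)\ge\kappa\,|\{y\in\Omega:|x-y|<\delta\}|\qquad(x\in\Omega).
$$
The right side is continuous and positive on the compact set $\overline\Omega$, so $\inf_\Omega m_i>0$.

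### Step 1. Solve (S) by adding a dimension

Cut the cylinder $D\times(0,1)$ along the graph of $X$. That is, let
$$
I_A(x)=(0,X(x)),\qquad I_B(x)=(0,1)\setminus I_A(x),
$$
so that $|I_i(x)|=X_i(x)$. Define
$$
k\big((x,s),(y,t)\big)=V_{ij}(x,y)\qquad\text{for } s\in I_i(x),\ t\in I_j(y).
$$
By (K), the Lemma applies to this kernel and the sets $\Omega\times(0,1)\subset U\times(0,1)\subset D\times(0,1)$. Let $w$ be the solution with right side $(x,s)\mapsto f(x)$, and put
$$
u_i(x)=\int_{I_i(x)}w(x,s)\,ds .
$$
Then $u_i\in L^2(\Omega)$ and $u_A+u_B=\int_0^1w(\cdot,s)\,ds\in H$. For $x\in\Omega$ and $s\in I_i(x)$, the equation for $w$ says
$$
f(x)=g_i(x)-m_i(x)\,w(x,s)\qquad\text{a.e.}
$$
Integrating over $s\in I_i(x)$ gives (3). So (S) has a solution.

### Step 2. Substitute the corrector into the equation

Let $(u_A,u_B)$ be *any* solution of (S), and define

$$
v_i=\frac{g_i-f}{m_i}\in L^2(\Omega). \tag{4}
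$$

Equation (3) says exactly that $u_i=X_iv_i$. Hence the identity $f=g_i-m_iv_i$ becomes

$$
f(x)=\sum_j\int_DV_{ij}(x,y)\,(v_j(y)-v_i(x))\,X_j(y)\,dy . \tag{5}
$$

This holds for both $i$ and almost every $x\in\Omega$, even where $X_i(x)=0$.

Let $\omega^n=\sum_i\chi_i^nv_i$. At a point $x\in\Omega$ with $\chi_i^n(x)=1$, the value $L_n\omega^n(x)$ is the right side of (5) with $X_j$ replaced by $\chi_j^n$. Therefore

$$
L_n\omega^n-f=\sum_i\chi_i^n\,r_i^n,\qquad
r_i^n(x)=\sum_j\int_DV_{ij}(x,y)\,(v_j(y)-v_i(x))\,(\chi_j^n-X_j)(y)\,dy . \tag{6}
$$

We have $|r_i^n|\le h_i$, where
$$
h_i(x)=\sum_j\int_DV_{ij}(x,y)\,|v_j(y)-v_i(x)|\,dy,
$$
and $h_i\in L^2(\Omega)$ by (1) and (K). Wherever $h_i(x)<\infty$, each integral in (6) tests $\chi_j^n-X_j$ against a fixed function in $L^1(D)$, so $r_i^n(x)\to0$. By dominated convergence, $\|r_i^n\|\to0$.

### Step 3. Conclude

In the Dirichlet case let $c_n=0$. In the Neumann case let $c_n$ be the mean of $\omega^n$. Then $L_nc_n=0$, and $c_n$ tends to the mean of $\sum_iX_iv_i=u_A+u_B$, which is zero. In both cases $\omega^n-c_n\in H$, so (2) and (6) give

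$$
\|u^n-\omega^n\|\le C\big(\|r_A^n\|+\|r_B^n\|\big)+|\Omega|^{1/2}|c_n|\longrightarrow0 . \tag{7}
$$

Since $\chi_i^n\omega^n=\chi_i^nv_i$, it follows that
$$
\chi_i^nu^n=\chi_i^nv_i+\chi_i^n(u^n-\omega^n)\rightharpoonup X_iv_i=u_i .
$$
The sequence on the left does not depend on which solution of (S) we chose. So that solution is unique, and (b) is proved.

Estimate (7) proves (c) for the pair (4). If $v_i'\in L^2(\Omega)$ also satisfies $u_i=X_iv_i'$, then
$$
\|\chi_i^n(v_i-v_i')\|^2\to\int_\Omega X_i(v_i-v_i')^2=0 .
$$
So (c) holds for every such pair. ∎

## 5. Two consequences

These are not needed for the theorem. The first contains Corollaries 2.1–2.3 of [1].

**Corollary 1 (strong convergence).** *In the setting of (b) and (c), with $u=u_A+u_B$,*
$$
\lim_{n\to\infty}\|u^n-u\|^2=\int_\Omega X(1-X)(v_A-v_B)^2 .
$$
*Thus $u^n\to u$ strongly if and only if $v_A=v_B$ almost everywhere on $\{x\in\Omega:0<X(x)<1\}$.*

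*In particular, if $X\equiv1$, then $u_B=0$, $u^n\to u_A$ strongly, and*
$$
f(x)=\int_DJ(x,y)\,(u_A(y)-u_A(x))\,dy .
$$
*If $X\equiv0$, the same holds with $A$ and $B$ exchanged and with $G$ in place of $J$.*

*Proof.* We have $\omega^n-u=(\chi_{A_n}-X)(v_A-v_B)$, and
$$
(\chi_{A_n}-X)^2=(1-2X)\chi_{A_n}+X^2\to X(1-X)\quad\text{weakly-∗}.
$$
Together with (c), this gives the limit. The special cases follow from $u_i=X_iv_i$ and (S). ∎

**Corollary 2 (error estimate).** *In the Neumann case of (b) and (c), suppose also that $f$ is Lipschitz on $\Omega$ and that $J,R,G$ are Lipschitz on $\Omega\times\Omega$. Put*
$$
d_n=\sup\Big\{\Big|\int_\Omega(\chi_{A_n}-X)\,\varphi\Big|:\ \|\varphi\|_\infty+\operatorname{Lip}\varphi\le1\Big\}.
$$
*Then the corrector built from (4) satisfies $\|u^n-\omega^n\|\le Cd_n$, with $C$ independent of $n$. No regularity of $X$ is needed.*

*Proof.* The functions $g_i$ and $m_i$ are bounded and Lipschitz, and $\inf_\Omega m_i>0$. So $v_i$ is bounded and Lipschitz. The functions $y\mapsto V_{ij}(x,y)(v_j(y)-v_i(x))$ are then bounded and Lipschitz, uniformly in $x$.

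Since $\chi_j^n-X_j=\pm(\chi_{A_n}-X)$, formula (6) gives $|r_i^n|\le Cd_n$. Also
$$
|c_n|=\frac1{|\Omega|}\Big|\int_\Omega(\chi_{A_n}-X)(v_A-v_B)\Big|\le Cd_n .
$$
Now apply (7). ∎
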